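\documentclass[10pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\acts}{\curvearrowright}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fix}{\operatorname{Fix}}

\title{Essential freeness and almost finiteness from a single F{\o}lner set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gardella, Geffen, Gesing, Kopsacheilis and Naryshkin proved that essentially free actions of amenable groups on zero-dimensional compact metrizable spaces are almost finite in measure. Their proof, like that of Kerr and Szab\'o for free actions, is an Ornstein--Weiss recursion through many F{\o}lner scales. We give a one-page proof that uses one F{\o}lner set and one greedy pass, and that applies directly to every essentially free action with the small boundary property.

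We also give self-contained proofs of the resulting characterizations of the small boundary property and of almost finiteness, and we shorten the proof that Joseph's allosteric actions have $\mathcal{Z}$-stable crossed products.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Elliott invariant classifies the simple, separable, unital, nuclear $C^*$-algebras that are $\mathcal{Z}$-stable and satisfy the UCT. For the crossed product of a minimal, topologically free action of a countable amenable group on a compact metrizable space, the only hypothesis in doubt is $\mathcal{Z}$-stability; see \cite{Gar} for a survey. The usual way to verify it is through Kerr's almost finiteness \cite{Ker}. For free actions, Kerr and Szab\'o \cite{KS} split that property into comparison and a tiling condition, \emph{almost finiteness in measure}, and they identified the latter with the small boundary property.

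Freeness is more than the tiling condition requires. An action $G\acts X$ is \emph{essentially free} if, for each $g\neq 1$, the set $\Fix(g)=\{x\in X\colon gx=x\}$ is null for all invariant Borel probability measures. Gardella, Geffen, Gesing, Kopsacheilis and Naryshkin \cite{GGGKN} extended the Kerr--Szab\'o theory to such actions. The purpose of this paper is to give a short proof of their main theorem \cite[Theorem~3.6 and Corollary~3.7]{GGGKN}.

\begin{thmintro}\label{thm:A}
An essentially free action of a discrete amenable group on a compact metrizable space is almost finite in measure whenever it has the small boundary property, and in particular whenever the space is zero-dimensional.
\end{thmintro}

The proofs in \cite{KS,GGGKN} descend from the quasitiling method of Ornstein and Weiss \cite{OW}; see also \cite{CJKMST,DH}. Given a F{\o}lner set $F$, one runs through the sets $Fx$ and accepts the uncovered part of $Fx$ as a tile if it makes up a proportion at least $1-\eta$ of $Fx$. Such tiles are automatically F{\o}lner, but they are only known to cover a proportion $\eta$ of the space. One therefore repeats the procedure along a hierarchy of F{\o}lner sets, and most of the work goes into showing that each round increases the Banach density of the covered set \cite[Lemmas~3.3--3.5 and Theorem~3.6]{GGGKN}.

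We make the same greedy pass with the threshold $1-\eta$ replaced by $\eta$. Then one pass covers almost everything. An individual tile may now be far from invariant. However, the tiles are disjoint and have more than $\eta|F|$ points each, so the accepted points $x$ have density at most $1/(\eta|F|)$. Every boundary point of a tile lies on the boundary of some accepted $Fx$. If $F$ has at most $\eta^3|F|$ boundary points, then all the tile boundaries together have density at most $\eta^2$, and the tiles with large boundary can be thrown away. This is the entire argument. It needs no hierarchy of scales, no $\varepsilon$-disjoint families, no density increment and no zero-dimensional extension, and fixed points enter only once.

The idea of removing finite sets in turn and charging each boundary edge to the set removed first is familiar from proofs of the Connes--Feldman--Weiss theorem \cite{CFW,Mar}, where one measure is fixed. Elek and Tim\'ar \cite[Section~2]{ET1} also form tiles at a single scale, by assigning each point to the best ranked of its candidates and averaging over all rankings. The ranking that works then depends on the measure. Their Borel packing theorem for all invariant measures at once uses a separate packing principle and a process of repeated local improvements \cite[Section~3]{ET1}. What we add is the observation that a small threshold gives this uniformity immediately.

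Among more recent developments, Glasner and Liu \cite{GL} proved comparison for all zero-dimensional actions of countably infinite amenable groups. To deduce almost finiteness for free actions they use \cite{KS}, and hence the tiling theorem reproved here. Related results for groupoids and equivalence relations appear in \cite{ET2,EN}. We use none of these results.

From Theorem~\ref{thm:A} we recover the following characterizations \cite[Corollaries~3.7 and~3.8]{GGGKN}. The additional arguments are essentially those of \cite{Ker,KS}, and we include them in full.

\begin{thmintro}\label{thm:B}
For an essentially free action of a discrete amenable group on a compact metrizable space:
\begin{enumerate}
\item almost finiteness in measure is equivalent to the small boundary property;
\item almost finiteness is equivalent to the small boundary property together with comparison.
\end{enumerate}
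\end{thmintro}

Quasitilings enter \cite{GGGKN} a second time, through Weiss' theorem on F{\o}lner transversals \cite{Wei}, in the treatment of Joseph's examples \cite{Jos}. These actions are \emph{allosteric}: they are minimal and topologically free without being essentially free. In the last section we use Theorem~\ref{thm:A} in place of Weiss' theorem to shorten the proof of \cite[Theorem~5.8]{GGGKN}.

\begin{thmintro}\label{thm:C}
The crossed products of Joseph's allosteric actions of amenable wreath products are $\mathcal{Z}$-stable.
\end{thmintro}

\section{Preliminaries}

In Sections~2--4, $G$ is a discrete amenable group acting on a nonempty compact metric space $X$, and $M_G(X)$ is the weak$^*$-compact set of invariant Borel probability measures. The phrase ``for all $\mu$'' means ``for all $\mu\in M_G(X)$''. We write $A^{<r}$ and $A^{\le r}$ for the sets of points at distance less than $r$, respectively at most $r$, from $A\subseteq X$. Both are empty if $A$ is.

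\subsection{F{\o}lner sets}
Let $K,S\subseteq G$ be finite and nonempty. The set $S$ is \emph{$(K,\delta)$-invariant} if $|KS\triangle S|<\delta|S|$. Put
\[
\partial_KS=\{s\in S\colon Ks\not\subseteq S\}.
\]
Since $|gS\triangle S|=2|gS\setminus S|=2|S\setminus g^{-1}S|$ for each $g\in K$, we have
\begin{equation}\label{eq:boundary}
|K|^{-1}|\partial_KS|\le |KS\triangle S|\le 2|K|\,|\partial_KS|.
\end{equation}
In particular, finitely many invariance requirements can always be merged into one.

\subsection{Banach densities}
The \emph{lower Banach density} of $A\subseteq X$ is
\[
\underline{D}(A)=\sup_S\inf_{x\in X}\frac{|\{s\in S\colon sx\in A\}|}{|S|},
\]
the supremum being over nonempty finite sets $S\subseteq G$. The following standard compactness lemma lets us work with measures instead.

\begin{lma}\label{lma:compact}
Let $f\colon X\to\mathbb{R}$ be bounded and lower semicontinuous, with $\int f\,d\mu>0$ for all $\mu$.
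\begin{enumerate}
\item If bounded lower semicontinuous functions $f_n$ increase pointwise to $f$, then there is $n$ such that $\int f_n\,d\mu>0$ for all $\mu$.
\item There are $K$ and $\delta$ such that $\sum_{s\in S}f(sx)>0$ for every $(K,\delta)$-invariant set $S$ and every $x\in X$.
\end{enumerate}
\end{lma}

\begin{proof}
The integral of a bounded lower semicontinuous function is a lower semicontinuous function of the measure. Thus the sets $\{\mu\colon\int f_n\,d\mu>0\}$ form an increasing open cover of $M_G(X)$, which gives (1). If (2) failed, there would be a net of measures $|S|^{-1}\sum_{s\in S}\delta_{sx}$, with $S$ more and more invariant, for which $f$ has nonpositive integral. A cluster point $\mu$ would be invariant and satisfy $\int f\,d\mu\le0$.
\end{proof}

Taking $f_n=\varepsilon-\one_{C_n}$ in (1), we see that for closed sets $C_1\supseteq C_2\supseteq\cdots$,
\begin{equation}\label{eq:dini}
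\mu\Big(\bigcap_nC_n\Big)<\varepsilon\text{ for all }\mu
\quad\Longrightarrow\quad
\text{there is $n$ with }\mu(C_n)<\varepsilon\text{ for all }\mu.
\end{equation}
For open $U\subseteq X$ we also recover the formula of \cite[Proposition~3.3]{KS},
\begin{equation}\label{eq:density}
\underline{D}(U)=\inf_{\mu\in M_G(X)}\mu(U).
\end{equation}
Here $\le$ follows by integration, and $\ge$ follows from (2) applied to $\one_U-c$ for $c<\inf_\mu\mu(U)$.

\subsection{Castles, comparison and almost finiteness}
A \emph{tower} $(S,V)$ consists of a finite \emph{shape} $S\subseteq G$ and a \emph{base} $V\subseteq X$ whose \emph{levels} $sV$, for $s\in S$, are pairwise disjoint. A \emph{castle} is a finite family of towers in which any two levels are disjoint. It is open or clopen if its bases are. The union of its levels is its \emph{footprint}, and the complement of the footprint is its \emph{remainder}.

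For a closed set $C$ and an open set $B$, write $C\precsim B$ if there are finitely many open sets $O_j$ covering $C$ and elements $g_j\in G$ such that the sets $g_jO_j$ are pairwise disjoint subsets of $B$. This forces $\mu(C)\le\mu(B)$ for all $\mu$. The action has \emph{comparison} if, whenever nonempty open sets $A,B$ satisfy $\mu(A)<\mu(B)$ for all $\mu$, we have $C\precsim B$ for every closed $C\subseteq A$. It has the \emph{small boundary property} if the open sets $U$ with $\mu(\partial U)=0$ for all $\mu$ form a basis.

\begin{df}[{\cite[Definition~3.5]{KS}, \cite[Definition~8.2]{Ker}}]\label{df:af}
By a \emph{$(K,\delta)$-castle} we mean an open castle whose shapes are $(K,\delta)$-invariant and whose levels have diameter less than $\delta$. The action is
\begin{enumerate}
\item \emph{almost finite in measure} if for all $K$ and all $\delta,\varepsilon>0$ there is a $(K,\delta)$-castle whose footprint has lower Banach density at least $1-\varepsilon$;
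\item \emph{almost finite} if for all $K$, $\delta>0$ and $n\in\N$ there are a $(K,\delta)$-castle $\{(S_i,V_i)\}_{i\in I}$ and sets $S_i'\subseteq S_i$ with $|S_i'|<|S_i|/n$ such that the remainder $R$ satisfies $R\precsim\bigsqcup_iS_i'V_i$.
\end{enumerate}
\end{df}

By \eqref{eq:density}, the density condition in (1) says that the remainder has measure at most $\varepsilon$ for all $\mu$. We do not assume minimality. The variant of (2) that \cite{GGGKN} uses for minimal actions is covered in Remark~\ref{rem:minimal}.

\section{Essentially free actions and castles from a single F{\o}lner set}

The following is Theorem~\ref{thm:A}.

\begin{thm}\label{thm:main}
Suppose that $G\acts X$ is essentially free and has the small boundary property. Then it is almost finite in measure. If $X$ is zero-dimensional, the castles can be chosen clopen.
\end{thm}

\begin{proof}
Given $K$, $\delta$ and $\varepsilon$, fix $\eta>0$ with $3\eta\le\varepsilon$ and $2|K|\eta<\delta$. By amenability, there is a nonempty finite set $F\subseteq G$ such that
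\[
E=\bigcup_{g\in K}(F\triangle g^{-1}F)\qquad\text{satisfies}\qquad |E|\le\eta^3|F|.
\]
Let $\mathcal{A}$ consist of the Borel sets whose boundary is null for all $\mu$ or, if $X$ is zero-dimensional, of the clopen sets. In either case $\mathcal{A}$ is a $G$-invariant algebra of sets that contains a basis for the topology.

Each point outside $\bigcup_{g\in F^{-1}F\setminus\{1\}}\Fix(g)$ has an open neighborhood $U\in\mathcal{A}$ such that $(F,U)$ is a tower with levels of diameter less than $\delta$. Countably many of these neighborhoods cover all such points. By essential freeness and \eqref{eq:dini}, finitely many of them, say $U_1,\dots,U_m$, satisfy
\begin{equation}\label{eq:cover}
\mu\big(X\setminus(U_1\cup\dots\cup U_m)\big)<\eta\quad\text{for all }\mu.
\end{equation}

\smallskip
\emph{Step 1: the greedy pass.}
Put $A_0=\emptyset$. For $i=1,\dots,m$ in turn, and for $S\subseteq F$ with $|S|>\eta|F|$, define
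\begin{gather*}
V_{i,S}=\big\{x\in U_i\colon \{s\in F\colon sx\notin A_{i-1}\}=S\big\},\\
C_i=\bigsqcup_SV_{i,S},\qquad A_i=A_{i-1}\cup FC_i.
\end{gather*}
By induction, all of these sets belong to $\mathcal{A}$. Since $(F,U_i)$ is a tower, the sets $sV_{i,S}$ with $s\in S$ partition $A_i\setminus A_{i-1}$. Hence the towers $(S,V_{i,S})$ form a castle with footprint $A_m$ and levels of diameter less than $\delta$. In the next two steps, $\mu\in M_G(X)$ is arbitrary.

\smallskip
\emph{Step 2: the remainder is small.}
If $x\in U_i$, then at most $\eta|F|$ elements $s\in F$ satisfy $sx\notin A_m$. Indeed, if $x\in C_i$ there are none, and if $x\notin C_i$ the bound already holds for $A_{i-1}$. Together with \eqref{eq:cover}, this gives
\begin{equation}\label{eq:remainder}
\mu(X\setminus A_m)=\int_X\frac{|\{s\in F\colon sx\notin A_m\}|}{|F|}\,d\mu(x)\le2\eta.
\end{equation}

\smallskip
\emph{Step 3: the total boundary is small.}
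Put $C=C_1\cup\dots\cup C_m$. We claim that
\[
(\partial_KS)V_{i,S}\subseteq EC\quad\text{for every tower }(S,V_{i,S}).
\]
Let $x\in V_{i,S}$, $s\in S$ and $g\in K$ with $gs\notin S$. If $gs\notin F$, then $s\in F\setminus g^{-1}F\subseteq E$, and so $sx\in EC$. If $gs\in F$, then $gsx\in A_{i-1}$, so $gsx=tz$ for some $t\in F$ and some $z\in C_j$ with $j<i$. The point $sx=g^{-1}tz$ lies outside $A_{i-1}$, whereas $Fz\subseteq A_{i-1}$. Thus $g^{-1}t\in g^{-1}F\setminus F\subseteq E$, and again $sx\in EC$. This proves the claim.

Since the levels are disjoint, we have $\eta|F|\,\mu(C)\le\sum_{i,S}|S|\,\mu(V_{i,S})\le1$, and the claim yields
\begin{equation}\label{eq:total}
\sum_{i,S}|\partial_KS|\,\mu(V_{i,S})\le\mu(EC)\le\frac{|E|}{\eta|F|}\le\eta^2.
\end{equation}

\smallskip
To finish, discard the towers with $|\partial_KS|>\eta|S|$. This choice does not depend on $\mu$, and by \eqref{eq:total} the discarded towers have total measure at most $\eta$. The other shapes are $(K,\delta)$-invariant by \eqref{eq:boundary}. Replace each remaining base by its interior, which removes only a null set. By \eqref{eq:remainder}, the result is a $(K,\delta)$-castle whose remainder has measure at most $3\eta\le\varepsilon$ for all $\mu$.
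\end{proof}

\begin{rem}
The Ornstein--Weiss method yields the extra information that each shape fills most of one of several F{\o}lner sets chosen in advance. Our shapes are only known to fill a proportion $\eta$ of $F$. Almost finiteness in measure does not ask for this information, and giving it up is what allows a single scale.
\end{rem}

\section{The small boundary property, comparison and almost finiteness}

In this section we deduce Theorem~\ref{thm:B}. The two propositions below need no freeness assumption. Their proofs adapt those for free actions in \cite[Theorems~5.5, 5.6 and~6.1]{KS} and \cite[Section~9]{Ker}.

\begin{prop}\label{prop:sbp}
If $G\acts X$ is almost finite in measure, then it has the small boundary property.
\end{prop}

\begin{proof}
Let $A$ be a closed subset of an open set $U$, and let $\varepsilon>0$. We first find open sets $V,U'$ with
\begin{equation}\label{eq:squeeze}
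A\subseteq V\subseteq\overline{V}\subseteq U'\subseteq U
\quad\text{and}\quad
\mu(\overline{U'}\setminus V)<\varepsilon\text{ for all }\mu.
\end{equation}
Choose $r>0$ with $A^{\le2r}\subseteq U$, and an open castle with levels of diameter less than $r$ whose remainder has measure less than $\varepsilon$ for all $\mu$. Let $V$ be the union of $A^{<r}$ and all the levels that meet it, so that $\overline{V}\subseteq U$. Each level is open, and is either contained in $V$ or disjoint from $V$. Hence $\partial V$ lies in the remainder. The closed sets $V^{\le1/k}\setminus V$ decrease to $\partial V$, so by \eqref{eq:dini} we may take $U'=V^{<1/k}$ for large $k$.

Now let $U_0$ be an open neighborhood of a point $x$, and put $V_0=\{x\}$. For $n\ge1$, obtain $V_n$ and $U_n$ by applying \eqref{eq:squeeze} to $\overline{V_{n-1}}\subseteq U_{n-1}$ with $\varepsilon=1/n$. The open set $W=\bigcup_{n\ge1}V_n$ satisfies $V_n\subseteq W\subseteq U_n$ for all $n\ge0$. Thus $x\in W\subseteq U_0$, and $\partial W\subseteq\overline{U_n}\setminus V_n$ for all $n\ge1$. It follows that $\mu(\partial W)=0$ for all $\mu$.
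\end{proof}

\begin{prop}\label{prop:af}
The action $G\acts X$ is almost finite if and only if it is almost finite in measure and has comparison.
\end{prop}

\begin{proof}
Assume almost finiteness in measure and comparison, and let $K$, $\delta$ and $n$ be given. If $G$ is finite, a remainder of measure less than $1/|G|$ for all $\mu$ is empty, and we take $S_i'=\emptyset$. If $G$ is infinite, sufficiently invariant sets have more than $n$ elements. So there is a $(K,\delta)$-castle $\{(S_i,V_i)\}_{i\in I}$ with $|S_i|>n$ whose remainder $R$ has measure less than $1/(4n)$ for all $\mu$. By \eqref{eq:dini}, some open neighborhood of $R$ satisfies the same bound. Choose $S_i'\subseteq S_i$ with $|S_i|/(2n)\le|S_i'|<|S_i|/n$. Then $\bigsqcup_iS_i'V_i$ has measure greater than $1/(4n)$ for all $\mu$, and comparison gives $R\precsim\bigsqcup_iS_i'V_i$.

Conversely, assume almost finiteness. The remainder in Definition~\ref{df:af}(2) has measure at most $1/n$ for all $\mu$, so the action is almost finite in measure. For comparison, let $C$ be closed and $B$ open, with $\mu(C)<\mu(B)$ for all $\mu$. We show that $C\precsim B$.

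Put $C_n=C^{\le1/n}$ and $B_n=X\setminus(X\setminus B)^{\le1/n}$. The lower semicontinuous functions $\one_{B_n}-\one_{C_n}-1/n$ increase to $\one_B-\one_C$. By the two parts of Lemma~\ref{lma:compact}, there are $n$, $K$ and $\delta\le1/n$ such that
\begin{equation}\label{eq:count}
|\{s\in S\colon sx\in C_n\}|+|S|/n<|\{s\in S\colon sx\in B_n\}|
\end{equation}
for all $x\in X$ and all $(K,\delta)$-invariant $S$. Take a castle $\{(S_i,V_i)\}_{i\in I}$ with nonempty bases and sets $S_i'$ as in Definition~\ref{df:af}(2), and let $O_j$ and $g_j$ witness $R\precsim\bigsqcup_iS_i'V_i$. Set
\[
P_i=\{s\in S_i\colon sV_i\cap C\ne\emptyset\},\qquad
Q_i=\{s\in S_i\colon sV_i\subseteq B\}.
\]
Evaluating \eqref{eq:count} at a point of $V_i$ gives $|P_i|+|S_i'|<|Q_i|$. Choose injections $p_i\colon P_i\to Q_i$ and $q_i\colon S_i'\to Q_i$ with disjoint ranges. The open sets
\[
sV_i\quad(s\in P_i)\qquad\text{and}\qquad O_j\cap g_j^{-1}sV_i\quad(s\in S_i')
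\]
cover $C$. Their translates by $p_i(s)s^{-1}$ and by $q_i(s)s^{-1}g_j$, respectively, are pairwise disjoint subsets of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Part (1) is Theorem~\ref{thm:main} together with Proposition~\ref{prop:sbp}. Part (2) follows from (1) and Proposition~\ref{prop:af}.
\end{proof}

\begin{rem}\label{rem:minimal}
For minimal actions, \cite[Definition~2.6]{GGGKN} defines almost finiteness by asking, for all $K,\delta$ and every nonempty open set $B$, for a $(K,\delta)$-castle with remainder $R\precsim B$. Theorem~\ref{thm:B} also holds with this definition. Let the action be minimal and essentially free. If $G$ is finite, then $X$ is one free orbit and all the properties hold, so let $G$ be infinite.

Finitely many translates of $B$ cover $X$, so $\inf_\mu\mu(B)>0$. Hence almost finiteness in measure, \eqref{eq:dini} and comparison produce castles with $R\precsim B$.

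Conversely, suppose that such castles exist. Points are null for all $\mu$, because an atom would have finite orbit and hence nontrivial stabilizer. By \eqref{eq:dini} there are balls of uniformly small measure, so the action is almost finite in measure. Let $C$ be closed and $B$ open, with $\mu(C)<\mu(B)$ for all $\mu$. By Lemma~\ref{lma:compact}(1), there is a closed ball $B'\subseteq B$ of positive radius with $\mu(C)<\mu(B\setminus B')$ for all $\mu$. Obtain \eqref{eq:count} for $C$ and $B\setminus B'$, and choose a $(K,\delta)$-castle with $R\precsim\operatorname{int}B'$. The injections $p_i$ move the levels that meet $C$ disjointly into $B\setminus B'$, and therefore $C\precsim B$.
\end{rem}

\section{Joseph's actions and $\mathcal{Z}$-stability}

We recall what we need about Joseph's actions \cite{Jos}, in the form given in \cite[Construction~5.3]{GGGKN}. Let $\Lambda$ be a countable amenable group, let $N=\bigoplus_\Lambda\Z^d$, and let $\Gamma=N\rtimes\Lambda$, where $\Lambda$ acts by the left shift. The construction provides, for $k\in\N$, pairwise distinct primes $p_k$, normal subgroups $\Lambda_k$ of finite index in $\Lambda$, and sets $E_k\subseteq\Lambda/\Lambda_k$ containing the trivial coset. They satisfy $\bigcap_k\Lambda_k=\{1\}$ and $[\Lambda:\Lambda_k]\to\infty$. Put
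\[
\Gamma_k=\Big\{\xi\in N\colon\sum_{\lambda\in q}\xi(\lambda)\in p_k\Z^d\text{ for all }q\in E_k\Big\}\rtimes\Lambda_k,
\qquad X_l=\Gamma/(\Gamma_1\cap\dots\cap\Gamma_l).
\]
Joseph's action is $\Gamma\acts X=\varprojlim X_l$, and he proves that it is minimal and topologically free. Let $\mu$ be the invariant measure that is uniform on each finite set $X_l$.

The algebra $A=C(X)\rtimes\Gamma$ is separable, unital and nuclear, and it is simple by \cite{AS}. We write $u_g$ for its canonical unitaries, and in this section $\precsim$ denotes Cuntz subequivalence. As in \cite{GGGKN}, we use two general facts.
\begin{enumerate}[label=(\alph*)]
\item \cite[Theorem~4.1]{HO} A simple, separable, unital, nuclear $C^*$-algebra $A\ne\mathbb{C}$ is $\mathcal{Z}$-stable if the following holds. For all $n\in\N$, $\varepsilon>0$, finite $\Omega\subseteq A$ and nonzero $a\in A_+$, there is a completely positive contractive order zero map $\rho\colon M_n\to A$ with $1-\rho(1)\precsim a$ and $\|[\rho(b),z]\|\le\varepsilon\|b\|$ for all $b\in M_n$ and $z\in\Omega$.
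\item \cite[Lemma~7.9]{Phi} For a topologically free action and a nonzero positive element $a$ of the reduced crossed product, there is a nonzero $f\in C(X)_+$ with $f\precsim a$.
\end{enumerate}

The order zero map below, including its cutoff function, is modeled on the one in \cite[Section~5]{GGGKN}. The difference is that we take an almost equivariant section from Theorem~\ref{thm:main}. This removes the need for F{\o}lner transversals and lets us work with one prime.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By (b), every nonzero $a\in A_+$ satisfies $\one_B\precsim a$ for some nonempty clopen set $B$. If $B'$ is clopen and $\mu(B')\le\mu(B)$, then $\one_{B'}\precsim\one_B$, as one sees by matching points of a suitable $X_l$. Moreover, the commutator condition in (a) need only be checked on generators. So fix $n,l\in\N$, $\varepsilon>0$ and a finite symmetric set $K\subseteq\Lambda$ containing $1$, and let $N_0\subseteq N$ be the copy of $\Z^d$ at the identity of $\Lambda$. It suffices to find a completely positive contractive order zero map $\rho\colon M_n\to A$ such that
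\begin{enumerate}[label=(\roman*)]
\item $\rho(M_n)$ commutes with $C(X_l)$;
\item $\|u_g^*\rho(b)u_g-\rho(b)\|\le\varepsilon\|b\|$ for all $g\in K\cup N_0$ and $b\in M_n$;
\item $1-\rho(1)$ lies in $C(X)$ and vanishes off a clopen set of measure less than $2\varepsilon$.
\end{enumerate}
Fix an integer $m>1/\varepsilon$ and put $\theta=\varepsilon/|K|^m$. Choose $k>l$ such that $p=p_k>n/\varepsilon$ and $[\Lambda:\Lambda_k]>2/\theta$.

\smallskip
\emph{Step 1: two coordinates.}
For $x\in X$ lying over the coset $(\xi,\sigma)\Gamma_k$, put
\[
t(x)=\sigma\Lambda_k,\qquad c(x)=\sum_{s\in t(x)}\xi(s)_1\in\Z/p\Z,
\]
where the subscript denotes the first coordinate in $\Z^d$. The function $c$ is well defined because $\Lambda_k\in E_k$. For $\lambda\in\Lambda$ and $\zeta\in N$, we have
\begin{equation}\label{eq:c}
c(\lambda x)=c(x),\qquad c(\zeta x)=c(x)+\sum_{s\in t(x)}\zeta(s)_1.
\end{equation}
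The map $t$ factors through $Y=\varprojlim\Lambda/(\Lambda_1\cap\dots\cap\Lambda_j)$. This is a zero-dimensional factor of $X$ on which $N$ acts trivially and $\Lambda$ acts freely. We pull back subsets of $Y$ and functions on $Y$ to $X$ without changing notation.

\smallskip
\emph{Step 2: a section and a cutoff.}
Take a clopen castle $\{(S_i,V_i)\}_{i\in I}$ for $\Lambda\acts Y$ from Theorem~\ref{thm:main}. After subdividing the bases, $t$ has a constant value $a_i\Lambda_k$ on $V_i$. Put $\varphi=sa_i$ on the level $sV_i$, and extend $\varphi$ to a locally constant map $Y\to\Lambda$ with $\varphi(y)\in t(y)$ for all $y$. On the levels $sV_i$ with $s\notin\partial_KS_i$, we have $\varphi(\lambda y)=\lambda\varphi(y)$ for all $\lambda\in K$. By \eqref{eq:boundary} and the choice of $k$, we can therefore choose the castle so that the clopen set
\[
Z=\{y\in Y\colon t(y)=\Lambda_k,\text{ or }\varphi(\lambda y)\ne\lambda\varphi(y)\text{ for some }\lambda\in K\}
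\]
has measure less than $\theta$. Define $f\in C(Y)$ by
\[
f(y)=\tfrac1m\min\big(\{m\}\cup\{j\ge0\colon y\in K^jZ\}\big).
\]
Then $f$ vanishes on $Z$, and $|f(gy)-f(y)|\le1/m<\varepsilon$ for $g\in K\cup N_0$. Also $f=1$ off $K^mZ$, and $\mu(K^mZ)<\varepsilon$.

\smallskip
\emph{Step 3: matrix units.}
Choose a multiple $P$ of $p_1\cdots p_l$ with $P\equiv1\pmod p$. The normal subgroup $PN$ of $\Gamma$ lies in $\Gamma_1\cap\dots\cap\Gamma_l$, so it acts trivially on $X_l$. For $s\in\Lambda$, let $\zeta_s\in PN$ take the value $(P,0,\dots,0)$ at $s$ and vanish elsewhere. Put
\[
w=\sum_{s\in\Lambda}\one_{\{\varphi=s\}}u_{\zeta_s},\qquad e_j=\one_{\{c=j\}}\quad(j\in\Z/p\Z).
\]
The sum is finite, and $w$ is a unitary that commutes with $C(Y)$, with $C(X_l)$ and with $u_\zeta$ for all $\zeta\in N$. Since $\varphi(y)\in t(y)$, equation \eqref{eq:c} gives $we_jw^*=e_{j+1}$. Hence each set $\{c=j\}$ has measure $1/p$, and the elements $w^ie_0w^{-j}$, for $0\le i,j<p$, are matrix units. They define a unital $*$-homomorphism $\psi\colon M_p\to A$ whose range commutes with $C(Y)$ and $C(X_l)$.

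Let $h=\one_{Y\setminus Z}$. We claim that
\[
hu_g^*wu_g=hw\quad\text{and}\quad hu_g^*e_0u_g=he_0\qquad(g\in K\cup N_0).
\]
For $g\in K$, the first identity holds because $u_g^*wu_g=\sum_s\one_{\{y\colon\varphi(gy)=gs\}}u_{\zeta_s}$, and the second holds by \eqref{eq:c}. For $g\in N_0$, the first is clear, and the second follows from \eqref{eq:c} because $1\notin t(x)$ off $Z$. This proves the claim. Since $C(Y)$ is $\Gamma$-invariant, $h$ commutes with $w$, $e_0$ and their conjugates by $u_g$. It follows that $hu_g^*\psi(b)u_g=h\psi(b)$ for all $b\in M_p$. As $f=fh$, we obtain
\begin{equation}\label{eq:central}
\|u_g^*f\psi(b)u_g-f\psi(b)\|=\|(u_g^*fu_g-f)\,u_g^*\psi(b)u_g\|\le\varepsilon\|b\|.
\end{equation}

\smallskip
Finally, let $\iota\colon M_n\to M_p$ be the block diagonal embedding of multiplicity $\lfloor p/n\rfloor$, and put $\rho(b)=f\psi(\iota(b))$. This is a $*$-homomorphism multiplied by a commuting positive contraction, so it is completely positive, contractive and of order zero. Condition (i) is clear, and (ii) follows from \eqref{eq:central}. The function $1-\rho(1)$ vanishes off the union of $K^mZ$ and fewer than $n$ of the sets $\{c=j\}$. This union has measure less than $\varepsilon+n/p<2\varepsilon$, which gives (iii).
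\end{proof}

\end{document}
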